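\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Err}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Spectral multipliers on non-embeddable CR manifolds]{Spectral multipliers and the Szeg\H{o} projection on non-embeddable CR three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Box_b$ be the Kohn Laplacian on a closed strictly pseudoconvex CR three-manifold. The known $L^p$ estimates for its Szeg\H{o} projection, heat semigroup and spectral multipliers assume that $\Box_b$ has closed range. We show that this assumption cannot be removed. For a generic CR structure on any closed contact three-manifold, the $L^p$ norms of $F(t\Box_b)$ are unbounded as $t\to\infty$, for every $p\ne2$ and every bounded, continuous, nonconstant $F$. For the heat semigroup we determine the optimal growth. We also construct a structure on $S^3$ whose Szeg\H{o} projection is $L^p$-bounded only for $p=2$, and we show that the Mihlin--H\"ormander theorem fails on Rossi's spheres.
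\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed three-manifold with a contact form $\theta$ and the measure $\mu=|\theta\wedge d\theta|/4$. A strictly pseudoconvex CR structure on $(M,\theta)$ is a smooth complex line bundle $J\subseteq\C\otimes\ker\theta$ on which the Levi form $-i\,d\theta(L,\bar L)$ is positive. We call $L\in J$ and $\bar L\in\bar J$ unit vectors if $-i\,d\theta(L,\bar L)=2$. With the $C^\infty$ topology, these structures form a Baire space $\JJ$.

Each $J\in\JJ$ determines the operator $\db_Ju=du|_{\bar J}$, which we close in $L^2$, and the Kohn Laplacian
\[
\Box_J=\db_J^*\db_J .
\]
This is a nonnegative self-adjoint operator, so $F(\Box_J)$ is bounded on $L^2(M)$ for every bounded Borel function $F$ on $[0,\infty)$. The characteristic function of $\{0\}$ gives the Szeg\H{o} projection onto the square-integrable CR functions.

When $M$ bounds a domain, the $L^p$ theory of these operators is classical. The Szeg\H{o} projection preserves $C^\infty$ \cite{BS} and is bounded on $L^p$ for $1<p<\infty$ \cite{PS}. The heat semigroup is uniformly bounded on the same spaces \cite{NS}. For general multipliers there is the following result of Street.

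\begin{thm}[\cite{St}]\label{thm:street}
Let $\Box_b$ be the Kohn Laplacian on the boundary of a bounded pseudoconvex domain of finite type in $\C^2$. If
\begin{equation}\label{eq:mihlin}
\sup_{\lambda>0}|\lambda^kF^{(k)}(\lambda)|<\infty\qquad\text{for all }k\in\N,
\end{equation}
then $F(\Box_b)$ is bounded on $L^p$ for $1<p<\infty$.
\end{thm}

The condition is dilation invariant, and the bounds for $F(t\Box_b)$ are uniform in $t>0$. Finitely many derivatives suffice \cite{St}. On the standard sphere, the sharp order of smoothness and the weak type $(1,1)$ endpoint are due to Martini \cite{Ma}.

The estimates behind Theorem \ref{thm:street} are available on abstract CR three-manifolds, provided that $\db_J$ has closed range \cite{Ch,FK}. For $J\in\JJ$ this is equivalent to embeddability in some $\C^N$ \cite{Bo,Bu,Ko}, which is an exceptional property in dimension three \cite{Ni,JT,BE}.

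Much of the theory survives without closed range. The nonzero spectrum is discrete away from $0$ \cite{BE}. There are approximate Szeg\H{o} projections and parametrices in the Heisenberg calculus \cite{BG}. For each $\lambda>0$, the spectral projection onto $[0,\lambda]$ has the same kind of singularity as in the embeddable case \cite{HM}. It is therefore natural to ask whether the $L^p$ bounds for the Szeg\H{o} projection, the heat semigroup and the multipliers \eqref{eq:mihlin} hold on every closed strictly pseudoconvex CR three-manifold. To our knowledge none of these three questions has been decided. We answer all of them in the negative.

Our main result says that, generically, no nontrivial dilation-invariant bound holds.

\begin{thm}\label{thm:main}
Let $\omega:[1,\infty)\to[1,\infty)$ satisfy $\omega(t)=O(t^\varepsilon)$ for all $\varepsilon>0$. There is a dense $G_\delta$ subset of $\JJ$ all of whose elements $J$ have the following property. If $p\in[1,\infty]\setminus\{2\}$, and $F:[0,\infty)\to\C$ is bounded, and is continuous and nonconstant on $(0,\infty)$, then
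\[
\limsup_{t\to\infty}\frac{\|F(t\Box_J)\|_{p\to p}}{\omega(t)}=\infty .
\]
\end{thm}

For such $J$ and all $p\neq2$, the heat semigroup $e^{-t\Box_J}$, the resolvents $(1+t\Box_J)^{-1}$ and the Bochner--Riesz means of any order fail to be uniformly bounded on $L^p$. No imaginary power $\Box_J^{i\gamma}$ with $\gamma\in\R\setminus\{0\}$ is bounded on $L^p$. The growth in Theorem \ref{thm:main} is the largest possible, in the sense that $\omega$ cannot be a power of $t$.

\begin{thm}\label{thm:upper}
Let $J\in\JJ$, and let $F$ be a Borel function with $|F(\lambda)-F(0)|\lesssim\lambda$ and $|F(\lambda)|\lesssim(1+\lambda)^{-1}$. Then, for all $p\in(1,\infty)$ and $\varepsilon>0$,
\[
\|F(t\Box_J)\|_{p\to p}\le C_{p,\varepsilon}\,t^\varepsilon\qquad(t\ge1).
\]
\end{thm}

Theorem \ref{thm:main} gives no information on the Szeg\H{o} projection, which is trivially bounded when all CR functions are constant (see \cite{Ba} for compact examples). Irregular Szeg\H{o} projections are known on pseudoconvex domains that are not strictly pseudoconvex, see e.g.\ \cite{MZ}. We show that they also occur under strict pseudoconvexity.

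\begin{thm}\label{thm:szego}
Every $C^\infty$ neighbourhood of the standard CR structure on $S^3$ contains a strictly pseudoconvex CR structure whose square-integrable CR functions are spanned by $1$ and a function $f\notin\bigcup_{p>2}L^p$. Its Szeg\H{o} projection, with respect to any smooth positive density, does not preserve $C^\infty$ and is bounded on $L^p$ only for $p=2$.
\end{thm}

These examples come from the Baire theorem. The multiplier theorem also fails for Rossi's explicit real-analytic structures \cite{Ro}. They are spanned by $Z+\kappa\bar Z$, where $Z=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}$ on $S^3$ and $0<\kappa<1$.

\begin{thm}\label{thm:rossi}
Let $\Box_J$ be the Kohn Laplacian of a Rossi sphere with the standard contact form. For every $p\in(1,\infty)\setminus\{2\}$ there is $F$ satisfying \eqref{eq:mihlin} such that $F(\Box_J)$ is unbounded on $L^p$.
\end{thm}

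We do not prove that the multiplier theorem fails for \emph{every} non-embeddable structure. That question remains open.

The proof of Theorem \ref{thm:main} passes, by a nonisotropic rescaling, to a model on the Heisenberg group. Rescaling arguments of this kind are used to transplant multiplier bounds in \cite{KST} and, for the Kohn Laplacian, in \cite{Ma}. The unperturbed model satisfies all the expected bounds, so we work inside its kernel, at much lower energy. A small deformation of $J$ couples approximate solutions of $\db_Ju=0$ with approximate solutions of $\db_J^*\eta=0$. This coupling is the first-order obstruction to embeddability studied in \cite{BE}. Using the joint spectrum of central translations and rotations, we design a deformation under which two solutions of each kind form a closed system with a prescribed $2\times2$ matrix. The two CR solutions have very different widths, and $F(t\Box_J)$ carries a fixed part of the wide one into the narrow one.

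Our approximate solutions are Gaussian beams, constructed as in H\"ormander's work on nonsolvability \cite{Ho}. In Theorem \ref{thm:szego} we eliminate CR functions by a perturbation along the fibres of a given one. That idea goes back to Nirenberg \cite{Ni} and Jacobowitz and Treves \cite{JT}; structures without nonconstant CR distributions are due to Rosay \cite{Ros}.

\smallskip

Throughout, $\N=\{0,1,\dots\}$, the letters $C$ and $c$ denote positive constants that may vary, and $X\lesssim Y$ means $X\le CY$. The norm $\|T\|_{p\to p}\in[0,\infty]$ is the supremum of $|\langle Tu,v\rangle|$ over smooth $u,v$ with $\|u\|_p,\|v\|_{p'}\le1$.

\section{The model operators and their joint spectral decomposition}

On functions of the form $e^{i\tau s}g(\zeta)$, the Heisenberg vector field $\partial_{\bar\zeta}-i\zeta\partial_s$ acts as the operator
\[
D_\tau=\partial_{\bar\zeta}+\tau\zeta,\qquad\text{with adjoint}\qquad D_\tau^*=-\partial_\zeta+\tau\bar\zeta
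\]
on $L^2(\C)$. We say that $g$ has \emph{degree} $l\in\mathbb Z$ if $g(e^{i\vartheta}\zeta)=e^{il\vartheta}g(\zeta)$. The operator $D_\tau$ raises the degree by one and $D_\tau^*$ lowers it by one.

Let $\Gamma=(0,\infty)\times\N$. For $\alpha=(\tau_\alpha,l_\alpha)\in\Gamma$ let
\[
e_\alpha(\zeta)=n_\alpha\,\zeta^{l_\alpha}e^{-\tau_\alpha|\zeta|^2},
\]
where $n_\alpha>0$ is chosen so that $\|e_\alpha\|_2=1$. If $\tau>0$, then the $e_{(\tau,l)}$ form an orthonormal basis of $\ker D_\tau$ and their conjugates form one of $\ker D_{-\tau}^*$. The operators $D_{-\tau}$ and $D_\tau^*$ are then injective.

Our construction depends on a parameter $A\ge5$. A Schwartz function on $\C$ depending on $A$ is called \emph{moderate} if each of its Schwartz seminorms is bounded by a power of $A$.

\begin{lem}\label{lem:solve}
Let $1\le|\tau|\le2A$ and let $g$ be moderate. Then $g=g_0+D_\tau g_1$, where $g_0$ is the orthogonal projection of $g$ onto $\ker D_\tau^*$ and $g_1$ is moderate. The same holds with $D_\tau$ and $D_\tau^*$ interchanged.
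\end{lem}

\begin{proof}
The special Hermite functions form an orthonormal basis $(h_{m,n})$ of $L^2(\C)$ with $D_1h_{m,n}=\sqrt{2m}\,h_{m-1,n}$. In this basis the Schwartz space corresponds to rapidly decreasing coefficients \cite[Chapter 1]{Th}. Hence the partial inverses of $D_1$ and $D_1^*$ are continuous on the Schwartz space. The general case follows by the dilation $\zeta\mapsto|\tau|^{1/2}\zeta$ and the identity $D_{-\tau}\bar g=-\overline{D_\tau^*g}$.
\end{proof}

We now fix four points of $\Gamma$ and three of their sums:
\begin{gather*}
\alpha_1=(A,0),\quad\alpha_2=(1,1),\quad\beta_1=(3,0),\quad\beta_2=(1,2),\\
\mathcal E=\{\alpha_1+\beta_1,\ \alpha_2+\beta_1,\ \alpha_2+\beta_2\}.
\end{gather*}

\begin{lem}\label{lem:coupling}
Let $B$ be a fixed $2\times2$ matrix with $B_{21}=0$. There are moderate functions $\psi_\gamma$, $g_{\gamma i}$, $g'_{\gamma j}$, for $\gamma\in\mathcal E$ and $i,j\in\{1,2\}$, such that
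\begin{align}
\label{eq:c1}
-\psi_\gamma\,D^*_{\tau_{\alpha_i}}e_{\alpha_i}&=\sum_{j\,:\,\alpha_i+\beta_j=\gamma}B_{ji}\,\bar e_{\beta_j}+D_{\tau_{\alpha_i}-\tau_\gamma}\,g_{\gamma i},\\
\label{eq:c2}
-D_{\tau_\gamma-\tau_{\beta_j}}(\bar\psi_\gamma\,\bar e_{\beta_j})&=\sum_{i\,:\,\alpha_i+\beta_j=\gamma}\bar B_{ji}\,e_{\alpha_i}+D^*_{\tau_\gamma-\tau_{\beta_j}}\,g'_{\gamma j}.
\end{align}
\end{lem}

\begin{proof}
For $\gamma=\alpha_i+\beta_j\in\mathcal E$ put
\[
q_\gamma=e_{\beta_j}\,D^*_{\tau_{\alpha_i}}e_{\alpha_i},\qquad\psi_\gamma=-B_{ji}\,\bar q_\gamma/\|q_\gamma\|_2^2 .
\]
Since $\|q_\gamma\|_2^2$ is a rational function of $A$ which is positive on $[5,\infty)$, the function $\psi_\gamma$ is moderate. It has degree $1-l_\gamma$.

The left-hand side of \eqref{eq:c1} thus has degree $l_{\alpha_i}-l_\gamma$. Its projection onto $\ker D^*_{\tau_{\alpha_i}-\tau_\gamma}$ is therefore a multiple of $\bar e_{\gamma-\alpha_i}$ if $\gamma-\alpha_i\in\Gamma$, and is zero otherwise. Likewise the left-hand side of \eqref{eq:c2} has degree $l_\gamma-l_{\beta_j}$. Its projection onto $\ker D_{\tau_\gamma-\tau_{\beta_j}}$ is a multiple of $e_{\gamma-\beta_j}$ if $\gamma-\beta_j\in\Gamma$, and is zero otherwise. The differences are as follows.
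\[
\begin{array}{c|cccc}
\gamma&\gamma-\alpha_1&\gamma-\alpha_2&\gamma-\beta_1&\gamma-\beta_2\\\hline
(A+3,0)&\beta_1&(A+2,-1)&\alpha_1&(A+2,-2)\\
(4,1)&(4-A,1)&\beta_1&\alpha_2&(3,-1)\\
(2,3)&(2-A,3)&\beta_2&(-1,3)&\alpha_2
\end{array}
\]
The only entries lying in $\Gamma$ are those that come from the defining relation $\gamma=\alpha_i+\beta_j$. For these, the coefficient in \eqref{eq:c1} is $-\int\psi_\gamma q_\gamma=B_{ji}$. Integration by parts shows that the coefficient in \eqref{eq:c2} is its conjugate. The first component of every entry has modulus in $[1,2A]$, so Lemma \ref{lem:solve} provides $g_{\gamma i}$ and $g'_{\gamma j}$.
\end{proof}

\section{Gaussian beams and quasimodes}

We work in coordinates $(z,s)\in\Delta\times I$, where $\Delta\subseteq\C$ is a disc centred at $0$ and $I$ is an open interval. The symbol $O(|z|^k)$ denotes a smooth function vanishing to order $k$ at $z=0$. By a \emph{polynomial} we mean a polynomial in $z,\bar z$ with coefficients in $C^\infty(I)$. Consider a smooth vector field
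\begin{equation}\label{eq:P}
P=\partial_{\bar z}+O(|z|)\,\partial_z+O(|z|)\,\partial_{\bar z}+a\,\partial_s .
\end{equation}

\begin{lem}\label{lem:formal}
Let $K\in\N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $d$ be a smooth function and $u_0$ a polynomial with $(P+d)u_0=O(|z|^k)$. There is a polynomial $u=u_0+O(|z|^{k+1})$ with $(P+d)u=O(|z|^K)$, whose support in $s$ is contained in that of $u_0$.
\item There are real polynomials $s'=s+O(|z|)$ and $\ell=\ell(s)$ such that
\[
Ps'=-i\ell z+O(|z|^2),\qquad[P,\bar P]s'=2i\ell+O(|z|).
\]
If $a=O(|z|)$, then $s'=s+O(|z|^2)$. Moreover there is a polynomial $W=s'+i\ell|z|^2+O(|z|^3)$ with $PW=O(|z|^K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Let $q$ be the part of order $k$ in the Taylor expansion of $(P+d)u_0$ in $z,\bar z$. Integrating its monomials in $\bar z$ gives a homogeneous polynomial $q'$ of order $k+1$ with $\partial_{\bar z}q'=q$. Then $(P+d)(u_0-q')=O(|z|^{k+1})$, and we iterate.

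(ii). The function $s_1=s-2\Re(a(0,s)\bar z)$ satisfies $Ps_1=c_1(s)z+c_2(s)\bar z+O(|z|^2)$ for some $c_1,c_2$. Take
\[
s'=s_1-\Re(c_2\bar z^2)-(\Re c_1)|z|^2,\qquad\ell=-\Im c_1 .
\]
This gives the formula for $Ps'$. The formula for the commutator follows because $s'$ is real. Finally $P(s'+i\ell|z|^2)=O(|z|^2)$, and (i) provides $W$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prp}\label{prp:quasi}
Let $J_0\in\JJ$, let $k\ge1$ be an integer and let $\sigma_+,\sigma_->0$. There is $c>0$ with the following property. For all small $r>0$ there are $J\in\JJ$, smooth functions $u,v$, and smooth $(0,1)$-forms $\eta_\pm$ for $J$, such that, with $t=r^{-4k}$ and as $r\to0$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $J\to J_0$ in $C^k$;
\item $\|u\|_2\to1$, $\|v\|_2\to1$, and $\|\eta_\pm\|_2<3$;
\item $\|t^{1/2}\db_J(v\pm u)-\sigma_\pm\eta_\pm\|_2+\|t^{1/2}\db_J^*\eta_\pm-\sigma_\pm(v\pm u)\|_2\to0$;
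\item $\|u\|_\infty\|v\|_1\le t^{-c}$.
\end{enumerate}
\end{prp}

\begin{proof}
Set $\epsilon=r^{2k+1}$ and $K=2k+3$, so that $t^{1/2}=r/\epsilon$. We write $f=\Err(r^a)$ if $\|f\|_2\le Cr^aA^C$, with $C$ independent of $r$ and $A$. Only finitely many such constants will occur. We take $A=r^{-\delta}$, with $\delta>0$ so small that $A^C\le r^{-1/2}$ for each of them.

By the Cholesky factorization there is an upper triangular matrix $B$ such that $B^*B$ has eigenvectors $x^\pm=(1,\pm1)$ with eigenvalues $\sigma_\pm^2$. We apply Lemma \ref{lem:coupling} to this $B$.

\emph{Step 1: coordinates.} Let $L$ be a local unit section of $J_0$. Near a short arc transversal to $\ker\theta$, choose coordinates $(z,s)$ in which the arc is $\{z=0\}$, and $L=\partial_z$ and $\theta=ds$ along it. Then $\bar L$ has the form \eqref{eq:P} with $a=O(|z|)$. In Lemma \ref{lem:formal}(ii) we have $\ell=1$, because on the arc
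\[
2i\ell=\theta([\bar L,L])=d\theta(L,\bar L)=2i .
\]
Take $s'$ as the new coordinate $s$. Then
\begin{equation}\label{eq:normal}
\bar L=\partial_{\bar z}-iz\partial_s+O(|z|)\,\partial_z+O(|z|)\,\partial_{\bar z}+O(|z|^2)\,\partial_s,
\end{equation}
and the density of $\mu$ is $1+O(|z|)$. The function $W=s+i|z|^2+O(|z|^3)$ satisfies $\bar LW=O(|z|^K)$. After shrinking the chart we may assume that $\Im W\ge|z|^2/2$. The formal adjoints $\bar L^*$ and $L^*$ differ from $-L$ and $-\bar L$ by smooth functions.

Fix a real $\chi\in C_c^\infty(\Delta)$ equal to $1$ near $0$, and a real $\rho\in C_c^\infty(I)$ with $\int\rho^2=1$. For moderate $g$ and $|\tau|\le2A$ define
\[
[g]_\tau=r^{-1}\chi(z)\,\rho(s)\,e^{i\tau s/r^2}g(z/r).
\]
Then $\|[g]_\tau\|_2^2=\|g\|_2^2+O(rA^C)$, and \eqref{eq:normal} gives
\begin{equation}\label{eq:packet}
r\bar L[g]_\tau=[D_\tau g]_\tau+\Err(r),\qquad rL[g]_\tau=-[D_\tau^*g]_\tau+\Err(r).
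\end{equation}

\emph{Step 2: beams.} Let $\alpha=(\tau,l)$ be one of $\alpha_1,\alpha_2,\beta_1,\beta_2$, so that $1\le\tau\le A$ and $l\le2$. By Lemma \ref{lem:formal}(i) and its complex conjugate, there are polynomials
\[
p_l=\rho z^l+O(|z|^{l+1}),\qquad q_l=\rho\bar z^l+O(|z|^{l+1}),
\]
supported in $\Delta\times\supp\rho$, such that $\bar Lp_l$ and $\bar L^*q_l$ are $O(|z|^K)$. Put
\[
U_\alpha=n_\alpha r^{-1-l}\chi\,p_l\,e^{i\tau W/r^2},\qquad H_\alpha=n_\alpha r^{-1-l}\chi\,q_l\,e^{-i\tau\overline W/r^2}.
\]
Both exponentials are bounded by $e^{-\tau|z|^2/(2r^2)}$. The Leibniz rule therefore gives
\begin{equation}\label{eq:beam}
r\bar LU_\alpha=\Err(r^{K-1}),\qquad r\bar L^*H_\alpha=\Err(r^{K-1}),
\end{equation}
and $r^{K-1}=\epsilon r$.

Let $\|f\|_*=\|f\|_2+r\|Lf\|_2+r\|\bar Lf\|_2$. We also have
\begin{equation}\label{eq:approx}
\|U_\alpha-[e_\alpha]_\tau\|_*+\|H_\alpha-[\bar e_\alpha]_{-\tau}\|_*\le CrA^C .
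\end{equation}
Indeed, with $\zeta=z/r$ one has $i\tau(W-s)/r^2=-\tau|\zeta|^2+\tau r^{-2}O(|z|^3)$. Hence each difference in \eqref{eq:approx} has the form $r^{-1}\chi e^{\pm i\tau s/r^2}G(\zeta,s)$, where $G$ and its first derivatives in $(\zeta,s)$ are bounded by $CrA^C(1+|\zeta|)^Ce^{-|\zeta|^2/2}$. The coefficient of $\partial_s$ in $L$ and $\bar L$ is $O(|z|)$, so \eqref{eq:approx} follows.

\emph{Step 3: the deformation.} Let $\tilde\chi\in C_c^\infty(\Delta\times I)$ equal $1$ on $\supp\chi\times\supp\rho$, and set
\[
\Phi=\tilde\chi\sum_{\gamma\in\mathcal E}e^{-i\tau_\gamma s/r^2}\psi_\gamma(z/r),\qquad\phi=\epsilon\Phi .
\]
Then $\|\phi\|_{C^k}\le C\epsilon r^{-2k}A^C=CrA^C$. Also $|\Phi|+r|L\Phi|+r|\bar L\Phi|\le CA^C$, so multiplication by $\Phi$ or $\bar\Phi$ increases $\|\cdot\|_*$ by at most a factor $CA^C$.

Define $J$ by letting $\bar J$ be spanned by $\bar L+\phi L$ in the chart, and $J=J_0$ elsewhere. For small $r$ we have $J\in\JJ$, and (i) holds. With $m=(1-|\phi|^2)^{1/2}$, the field $m^{-1}(\bar L+\phi L)$ is a unit section of $\bar J$. We use it to identify $(0,1)$-forms supported in the chart with functions. Then
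\[
\db_Jf=m^{-1}(\bar L+\phi L)f,\qquad\db_J^*(mf)=\bar L^*f+L^*(\bar\phi f).
\]

\emph{Step 4: the quasimodes.} For $i,j\in\{1,2\}$ let
\[
u_i=U_{\alpha_i}-\epsilon\sum_{\gamma\in\mathcal E}[g_{\gamma i}]_{\tau_{\alpha_i}-\tau_\gamma},\qquad
h_j=m\Bigl(H_{\beta_j}-\epsilon\sum_{\gamma\in\mathcal E}[g'_{\gamma j}]_{\tau_\gamma-\tau_{\beta_j}}\Bigr).
\]
By \eqref{eq:approx},
\[
u_i=[e_{\alpha_i}]_{\tau_{\alpha_i}}+\Err(r),\qquad h_j=[\bar e_{\beta_j}]_{-\tau_{\beta_j}}+\Err(r),
\]
so their $L^2$ norms tend to $1$. We now use \eqref{eq:packet}--\eqref{eq:approx} and then \eqref{eq:c1}:
\begin{align*}
\frac r\epsilon\,\db_Ju_i&=\Phi\,rLU_{\alpha_i}-\sum_\gamma r\bar L[g_{\gamma i}]_{\tau_{\alpha_i}-\tau_\gamma}+\Err(r)\\
&=\sum_\gamma\bigl[-\psi_\gamma D^*_{\tau_{\alpha_i}}e_{\alpha_i}-D_{\tau_{\alpha_i}-\tau_\gamma}g_{\gamma i}\bigr]_{\tau_{\alpha_i}-\tau_\gamma}+\Err(r)
=\sum_jB_{ji}h_j+\Err(r).
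\end{align*}
In the same way, with \eqref{eq:c2} in place of \eqref{eq:c1},
\begin{align*}
\frac r\epsilon\,\db_J^*h_j&=rL^*(\bar\Phi H_{\beta_j})-\sum_\gamma r\bar L^*[g'_{\gamma j}]_{\tau_\gamma-\tau_{\beta_j}}+\Err(r)\\
&=\sum_\gamma\bigl[-D_{\tau_\gamma-\tau_{\beta_j}}(\bar\psi_\gamma\bar e_{\beta_j})-D^*_{\tau_\gamma-\tau_{\beta_j}}g'_{\gamma j}\bigr]_{\tau_\gamma-\tau_{\beta_j}}+\Err(r)\\
&=\sum_i\bar B_{ji}u_i+\Err(r).
\end{align*}
Let $y^\pm=\sigma_\pm^{-1}Bx^\pm$. Then $|y^\pm|=\sqrt2$ and $B^*y^\pm=\sigma_\pm x^\pm$. Hence (ii) and (iii) hold with
\[
v=u_1,\qquad u=u_2,\qquad\eta_\pm=y_1^\pm h_1+y_2^\pm h_2 .
\]

Finally, $|U_{\alpha_1}|\lesssim r^{-1}A^{1/2}e^{-A|z|^2/(2r^2)}$ and $|U_{\alpha_2}|\lesssim r^{-1}$. Therefore
\[
\|v\|_1\lesssim r(A^{-1/2}+\epsilon A^C),\qquad\|u\|_\infty\lesssim r^{-1}(1+\epsilon A^C).
\]
The product is $O(r^{\delta/2})$, which gives (iv) for any $c<\delta/(8k)$.
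\end{proof}

\section{Generic unboundedness and sharpness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For rational $\sigma_\pm>0$ and an integer $n\ge1$, let $\mathcal U(\sigma_+,\sigma_-,n)$ be the set of $J\in\JJ$ for which there are $t>n$ and smooth $u,v,\eta_\pm$ such that:
\begin{itemize}
\item $\|u\|_2$ and $\|v\|_2$ differ from $1$ by less than $1/n$, and $\|\eta_\pm\|_2<3$;
\item the two quantities in Proposition \ref{prp:quasi}(iii) are less than $1/n$;
\item $\|u\|_\infty\|v\|_1<(n\,\omega(t))^{-n}$.
\end{itemize}
This set is open. Indeed, $\eta_\pm$ are the restrictions to $\bar J$ of smooth complex $1$-forms. If these forms and $t,u,v$ are kept fixed, all the norms involved depend continuously on $J$. The set is dense by Proposition \ref{prp:quasi}, because $k$ is arbitrary and $\omega(t)^n=o(t^c)$. So the intersection of all the sets $\mathcal U(\sigma_+,\sigma_-,n)$ is a dense $G_\delta$. Let $J$ belong to it.

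Given $F$, choose rational $\sigma_\pm>0$ such that the numbers $F_\pm=F(\sigma_\pm^2)$ are distinct. Let $t,u,v,\eta_\pm$ be the data corresponding to $n$, and let $n\to\infty$. The operator
\[
\mathcal D(f,\eta)=(\db_J^*\eta,\db_Jf)
\]
is self-adjoint, and $\mathcal D^2=\Box_J\oplus\db_J\db_J^*$. The vectors $\Psi_\pm=(v\pm u,\eta_\pm)$ are bounded and satisfy $\|(t^{1/2}\mathcal D-\sigma_\pm)\Psi_\pm\|\to0$. Since $F$ is bounded and is continuous at $\sigma_\pm^2$, for each $\varepsilon>0$ we have
\[
|F(x^2)-F_\pm|\le\varepsilon+C_\varepsilon|x-\sigma_\pm|\qquad(x\in\R).
\]
By the spectral theorem, $\|F(t\mathcal D^2)\Psi_\pm-F_\pm\Psi_\pm\|\to0$. The first component of this relation reads
\[
\|F(t\Box_J)(v\pm u)-F_\pm\,(v\pm u)\|_2\to0 .
\]
Subtract the two relations and pair with $v$. As $|\langle u,v\rangle|\le\|u\|_\infty\|v\|_1\to0$, we get
\[
\langle F(t\Box_J)u,v\rangle\to\tfrac12(F_+-F_-)\ne0 .
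\]
On the other hand, for $p\in(2,\infty]$, H\"older's inequality gives
\[
\|u\|_p\|v\|_{p'}\le(\|u\|_2\|v\|_2)^{2/p}(\|u\|_\infty\|v\|_1)^{1-2/p}\le4\,(n\,\omega(t))^{-n(1-2/p)}.
\]
Thus $\|F(t\Box_J)\|_{p\to p}\gtrsim n\,\omega(t)$ for all large $n$. For $p<2$, apply this to $\bar F$ and take adjoints.
\end{proof}

For the upper bound we use the following result of Beals and Greiner \cite[\S25]{BG}, which does not require closed range (see also \cite[\S4]{Ta}). There are Heisenberg pseudodifferential operators $S$ and $N$, of orders $0$ and $-2$, such that
\[
R=I-\Box_JN-S\qquad\text{and}\qquad\Box_JS
\]
have smooth kernels. For $1<p\le2$, operators of order $0$ are bounded on $L^p$, and operators of order $-2$ map $L^p$ into $L^2$ \cite{FS,NS0}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By duality we may assume that $p\le2$. With $G_t=F(t\Box_J)-F(0)$, we have on smooth functions
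\[
F(t\Box_J)=F(t\Box_J)\Box_JN+F(t\Box_J)R+F(0)S+G_tS .
\]
For $t\ge1$, the operators $F(t\Box_J)\Box_J$ and $F(t\Box_J)$ are uniformly bounded on $L^2$. Since $L^2\subseteq L^p$, the first three terms are uniformly bounded on $L^p$. For the last one we have $\|G_tSf\|_2\lesssim\|f\|_2$, and also
\[
\|G_tSf\|_2\lesssim t\,\|\Box_JSf\|_2\le C_k\,t\,\|f\|_{H^{-k}}\qquad(k\ge2),
\]
where $H^{-k}$ is the usual Sobolev space. Interpolation gives $\|G_tSf\|_2\le C_kt^{2/k}\|f\|_{H^{-2}}$. It remains to note that $L^p\subseteq H^{-2}$ and to take $k$ large.
\end{proof}

\section{A Szeg\H{o} projection of rank two}

In this section we prove Theorem \ref{thm:szego}. The contact distribution is now allowed to vary.

The Cayley transform identifies the complement of a point $o\in S^3$ with $\C\times\R$. In the resulting coordinates $(\xi,s)$, the standard $(0,1)$ bundle is spanned by $\partial_{\bar\xi}-i\xi\partial_s$. The surface measure has density proportional to $((1+|\xi|^2)^2+s^2)^{-2}$. Consider the CR functions
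\[
w=9+|\xi|^2-is,\qquad f=\frac{\xi\,w^{1/2}}{\log w}.
\]

\begin{lem}\label{lem:f}
The function $f$ lies in $L^q(S^3)$ if and only if $q\le2$. If $G$ is entire and $G\circ f\in L^2(S^3)$, then $G$ is affine. The map $(\xi,s)\mapsto(f,s)$ is a diffeomorphism of $\C\times\R$.
\end{lem}

\begin{proof}
Put $x=|\xi|^2$. Polar coordinates in the $(x,s)$ half-plane show that $\int|f|^q$ is finite precisely when $\int_2^\infty\varrho^{q-3}(\log\varrho)^{-q}\,d\varrho$ is finite. This proves the first claim.

The rotations $\xi\mapsto e^{i\vartheta}\xi$ preserve the measure and multiply $f$ by $e^{i\vartheta}$. So, if $G(z)=\sum c_nz^n$, then $\|G\circ f\|_2^2=\sum|c_n|^2\int|f|^{2n}$. This proves the second claim.

For the third, note that $|w\log w|>2x$, whence
\[
\partial_x\log|f|^2=\frac1x+\Re\frac1w-2\,\Re\frac1{w\log w}>0 .
\]
For fixed $s$, the modulus $|f|$ thus increases from $0$ to $\infty$ with $x$, with positive derivative. Moreover $\arg f-\arg\xi$ depends only on $(x,s)$, and the differential of $f(\cdot,s)$ at $\xi=0$ is invertible. Hence $f(\cdot,s)$ is a diffeomorphism of $\C$.
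\end{proof}

From now on we use the coordinates $(z,s)=(f,s)$ on $S^3\setminus\{o\}$. Let $\bar L_0$ be a nonvanishing section of the standard $(0,1)$ bundle of $S^3$. Since $\bar L_0f=0$ and $\bar L_0$ is not proportional to a real vector, its $\partial_{\bar z}$ component does not vanish.

Let $\mathcal X$ be the closure of $\{b\,\partial_s:b\in C_c^\infty(\C\times\R)\}$ in the Fr\'echet space of smooth complex vector fields on $S^3$. Let $\mathcal V$ be an open neighbourhood of $0$ in $\mathcal X$, so small that $\bar L_0+X$ defines a strictly pseudoconvex CR structure for all $X\in\mathcal V$. Away from $o$, this vector field is proportional to
\[
P_X=\partial_{\bar z}+a_X\,\partial_s,
\]
where $a_X\in C^\infty(\C\times\R)$ depends continuously on $X$.

Let $\mathcal H_X$ be the space of $u\in L^2(S^3)$ with $(\bar L_0+X)u=0$ in the sense of distributions. By Friedrichs' lemma, this is the range of the Szeg\H{o} projection. It contains $1$. It also contains $f$, because $(\bar L_0+X)f$ is an element of $H^{-1}(S^3)$ supported at $o$, and so vanishes.

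For $u\in\mathcal H_X$ and $\psi\in C_c^\infty(\C\times\R)$ put $u_\psi(z)=\int u(z,s)\psi(z,s)\,ds$. The equation $P_Xu=0$ gives
\[
\partial_{\bar z}u_\psi=u_{\tilde\psi},\qquad\tilde\psi=\partial_{\bar z}\psi+\partial_s(a_X\psi).
\]
Applying this twice, and using that $u_\psi$ has compact support, we obtain
\begin{equation}\label{eq:holder}
\|u_\psi\|_{C^{1/2}(\C)}\lesssim\|u_\psi\|_{H^2(\C)}\le C\|u\|_2 .
\end{equation}
Here $C$ depends only on $\psi$ and on a bound for the $C^2$ norm of $a_X$ on $\supp\psi$.

In particular $u_\psi(z_0)$ is well defined. It depends only on $\psi(z_0,\cdot)$, since a test function vanishing at $z=z_0$ can be written as $(z-z_0)\psi_1+(\bar z-\bar z_0)\psi_2$ with test functions $\psi_1,\psi_2$. So $u_\rho$ makes sense for $\rho\in C_c^\infty(\R)$ too, and is a continuous function on $\C$.

\begin{lem}\label{lem:kill}
Let $z_0\in\C$, $\rho\in C_c^\infty(\R)$ and $n\ge1$. The set of $X\in\mathcal V$ such that
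\[
|u_{\rho'}(z_0)|<1/n\qquad\text{for all }u\in\mathcal H_X\text{ with }\|u\|_2\le1
\]
is open and dense in $\mathcal V$.
\end{lem}

\begin{proof}
Suppose that $X_i\to X$ in $\mathcal V$, and that $u^i\in\mathcal H_{X_i}$ violate the inequality, with $\|u^i\|_2\le1$. A subsequence converges weakly to some $u\in\mathcal H_X$. By \eqref{eq:holder}, $u^i_{\rho'}(z_0)\to u_{\rho'}(z_0)$ along it. So the complement of our set is closed.

For density, fix $X\in\mathcal V$ and $k\ge2$, and put $K=2k+6$. After a translation we may assume that $z_0=0$. Let $I$ be a bounded open interval containing $\supp\rho$, and apply Lemma \ref{lem:formal} to $P=P_X$. The function $\ell$ has no zeros, because $P$, $\bar P$, $[P,\bar P]$ are linearly independent and $ds'$ annihilates the first two on $z=0$. Changing the sign of $W$ if necessary, we get, near $\{0\}\times\bar I$,
\[
PW=O(|z|^K),\qquad c|z|^2\le\Im W\le C|z|^2 .
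\]
The transpose of $P$ is $P^t=-(P+\partial_sa_X)$. So there is also a polynomial $j=\rho+O(|z|)$, supported in $\C\times\supp\rho$, with $P^tj=O(|z|^K)$. If $\chi(z)$ is a cutoff with small support, equal to $1$ near $0$, then $h=\chi\,j\,e^{iW/r^2}$ satisfies $\|P^th\|_\infty\lesssim r^{K-2}$.

Choose $\varphi\in C_c^\infty(\C)$ with $\int\varphi=1$, and $\tilde\rho\in C_c^\infty(I)$ equal to $1$ on $\supp\rho$. Define $X_r\in\mathcal X$ by $a_{X_r}=a_X+b$, where
\[
b=r^{2k+1}\varphi(z/r)\,\tilde\rho(s)\,e^{-iW/r^2}.
\]
The exponential is bounded on the support of $b$, so $\|b\|_{C^k}\lesssim r$. Hence $X_r\to X$ in $C^k$ as $r\to0$. As $k$ is arbitrary, $X_r$ can be placed in any given neighbourhood of $X$.

Let $u\in\mathcal H_{X_r}$ with $\|u\|_2\le1$. Testing the equation against $h$ gives $\int u\,\partial_s(bh)=\int u\,P^th$. Since $bh=r^{2k+1}\varphi(z/r)\chi j$, this implies
\[
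\Bigl|\int_\C r^{-2}\varphi(z/r)\,u_{\chi\partial_sj}(z)\Bigr|\lesssim r^{K-2k-5}=r .
\]
The constant in \eqref{eq:holder} is uniform in $r$, and $u_{\chi\partial_sj}(0)=u_{\rho'}(0)$. We conclude that $|u_{\rho'}(0)|\lesssim r^{1/2}$, uniformly in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
Let $z_0$ and $\rho$ range over countable dense subsets of $\C$ and $C_c^\infty(\R)$. By Lemma \ref{lem:kill} and the Baire theorem, there are $X\in\mathcal V$ arbitrarily close to $0$ such that $u_{\rho'}(z_0)=0$ for all these $z_0,\rho$ and all $u\in\mathcal H_X$. By continuity $u_{\rho'}\equiv0$, and so $\partial_su=0$. The equation then shows that $u=G\circ f$ with $G$ entire. By Lemma \ref{lem:f}, $\mathcal H_X$ is spanned by $1$ and $f$.

Smooth functions are dense in $L^2$ and $\mathcal H_X$ is finite-dimensional, so the Szeg\H{o} projection maps $C^\infty$ onto $\mathcal H_X$. In particular it maps a smooth function to $f$. It is therefore unbounded on $L^p$ for $p>2$, and by duality for $p<2$.
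\end{proof}

\section{The Rossi spheres}

Identify $S^3$ with $\mathrm{SU}(2)$ so that $Z$ is left-invariant. The Kohn Laplacian is then a constant multiple of $P^*P$, where $P=\bar Z+\kappa Z$. The irreducible representation $\pi_k$ of dimension $k+1$ has an orthonormal basis $v_0,\dots,v_k$ in which
\[
\bar Zv_q=c_qv_{q-1},\qquad Zv_q=-c_{q+1}v_{q+1},\qquad c_q=\sqrt{q(k+1-q)} .
\]
Small eigenvalues of $P^*P$ for odd $k$ are studied in \cite{ABRZ}. We need a two-sided estimate.

\begin{lem}\label{lem:rossi}
For odd $k\ge3$, the operator $P^*P$ has a unit eigenvector $e_k$ in the space of $\pi_k$, with eigenvalue $\lambda_k>0$, such that
\[
\log\lambda_k=k\log\kappa+O(\log k),\qquad\|Ze_k\|+\|\bar Ze_k\|\lesssim k^{1/2}.
\]
\end{lem}

\begin{proof}
Write $k=2m-1$. The operator $P$ interchanges the spans of the even and of the odd basis vectors. From the even to the odd ones it is given by an upper bidiagonal $m\times m$ matrix. For $0\le i\le j<m$, the $(i,j)$ entry of the inverse matrix has modulus
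\[
\kappa^{i-j-1}\,c_{2i+1}^{-1}\prod_{l=i+1}^{j}\frac{c_{2l}}{c_{2l+1}} .
\]
For $1\le q\le k$ the sequence $\log c_q$ is unimodal, with values in $[0,\log k]$. So the product lies between $k^{-2}$ and $k^2$, and the norm of the inverse is $\kappa^{-m}k^{O(1)}$. Let $\lambda_k^{1/2}$ be the least singular value of the matrix and $e_k$ a corresponding singular vector. This proves the first assertion.

The second follows from the inequalities $\|\bar Ze_k\|\le\kappa\|Ze_k\|+\lambda_k^{1/2}$ and $\|Ze_k\|^2-\|\bar Ze_k\|^2\le\max_q(c_{q+1}^2-c_q^2)=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rossi}]
By duality we may assume that $p>2$. Suppose that $F(P^*P)$ is bounded on $L^p$ for all $F$ satisfying \eqref{eq:mihlin}. By the closed graph theorem, the bounds are uniform on bounded subsets of the Fr\'echet space of such $F$ with $F(0)=0$.

The function $f_k(x)=(k+1)\langle\pi_k(x)e_k,e_k\rangle$ is an eigenfunction of $P^*P$ with eigenvalue $\lambda_k$. With respect to normalized Haar measure, $\|f_k\|_\infty=\|f_k\|_2^2=k+1$, and so $\|f_k\|_p\le(k+1)^{1-1/p}$.

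For large $N$, Lemma \ref{lem:rossi} gives a set $E$ of odd integers in $[N,2N]$, with $|E|\gtrsim N/\log N$, such that any two of the $\lambda_k$, $k\in E$, differ by a factor of at least $4$. Every choice of signs at these eigenvalues is attained by some $F$ in a fixed bounded set of multipliers. Hence $f=\sum_{k\in E}f_k$ satisfies $\|f\|_p\lesssim\|\sum_{k\in E}\pm f_k\|_p$ for all signs. By the inequalities of Khintchine and Minkowski,
\[
\|f\|_p\lesssim|E|^{1/2}N^{1-1/p}.
\]
On the other hand, $f\ge|E|N$ at the identity, and $|Zf|+|\bar Zf|\lesssim|E|N^{3/2}$ everywhere by Lemma \ref{lem:rossi}. So $|f|\ge|E|N/2$ on a Carnot--Carath\'eodory ball of radius $cN^{-1/2}$, whose measure is comparable to $N^{-2}$. This gives
\[
\|f\|_p\gtrsim|E|\,N^{1-2/p}.
\]
Together the two estimates give $|E|\lesssim N^{2/p}$, which is false for large $N$.
\end{proof}

\end{document}
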